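\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cs}{{$C^*$-algebra}}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}

\title{Kirchberg algebras arising from separated subsets of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of R\o rdam and Sierakowski that the
countable groups having a free, minimal, amenable Cantor action whose crossed
product is a Kirchberg algebra in the UCT class are exactly the exact
non-amenable ones.

The action is built in one step from maximal separated subsets of the group.
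Hall's marriage theorem moves the whole group into each of these subsets. The
resulting isometries give simplicity and pure infiniteness by a single
computation.
\end{abstract}

\maketitle

\section{Introduction}

Paradoxical behaviour of a group action shows up as infiniteness in its
crossed product. The basic example is a group $G$ acting on itself. If $G$ can
be cut into finitely many pieces which have disjoint translates inside a
subset $N$, then the Roe algebra $\ell^\infty(G)\rtimes_r G$ contains an
isometry whose range projection lies below $1_N$.

A simple, separable, nuclear, purely infinite \Cs{} is called a
\emph{Kirchberg algebra}. R\o rdam and Sierakowski proved in
\cite[Theorem 6.11]{RS} that a countable group has a free, minimal, amenable
action on the Cantor set with crossed product a Kirchberg algebra in the UCT
class precisely when the group is exact and non-amenable. The purpose of this
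paper is to give a simpler proof of that theorem.

The argument in \cite{RS} has several layers. A criterion for pure
infiniteness, which rests on the ideal structure of crossed products, reduces
the problem to proper infiniteness of the projections in $C(X)$. Tarski's
theorem and an extension result for unbounded traces show that full
projections in $\ell^\infty(G)$ are properly infinite in the Roe algebra. The
witnesses to this generate new projections, which need witnesses of their own,
so a separable subalgebra of $\ell^\infty(G)$ is built by an infinite
recursion. Finally one passes to a minimal quotient and lifts its non-zero
projections to full ones. This scheme was adapted by Elliott and Sierakowski,
\cite{ES}, and by Kellerhals, Monod and R\o rdam, \cite{KMR}. Elek's
construction on the non-compact Cantor set, \cite{Elek}, is also recursive: it
makes the compact open sets paradoxical one after another.

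A second line of work concerns arbitrary amenable minimal actions of
non-amenable groups. Gardella, Geffen, Kranz and Naryshkin, \cite{GGKN},
proved dynamical comparison for such actions when the group has
\emph{paradoxical towers}, which not every non-amenable group does. Recently
Elek and Tim\'ar, \cite{ET}, building on a method of Glasner and Liu,
\cite{GL}, showed that \emph{every} free, minimal, amenable Cantor action of a
non-amenable group gives a Kirchberg algebra. We neither use nor recover this
result. To deduce the theorem of R\o rdam and Sierakowski from it, one still
has to construct such an action, and to pass from paradoxical sets to pure
infiniteness. Our proof consists of these two steps, with one application of
Hall's theorem in place of the comparison theorem.

The point is that one need not treat every clopen set. It is enough to have,
for each finite set $F\subseteq G\setminus\{e\}$, \emph{one} isometry with
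range in a clopen set that is disjoint from its $F$-translates. Compressing by
this isometry removes the Fourier coefficients indexed by $F$, and together
with minimality this gives simplicity and pure infiniteness
(Section~\ref{sec:pi}). The requirement is indexed by finite subsets of the
group, and not by subsets of a space that is yet to be constructed. All the
isometries can therefore be chosen in advance (Section~\ref{sec:sep}), and
they survive in every quotient (Section~\ref{sec:main}). There is no
recursion and no lifting of projections, and we need neither Tarski's theorem,
nor unbounded traces, nor any result on ideals or pure infiniteness of crossed
products.

The individual ingredients have earlier sources. From \cite{RS} we keep the
plan of taking a minimal quotient of a separable subalgebra of
$\ell^\infty(G)$, and the way amenability is passed to it. The freeness
argument goes back to Ellis, \cite{Ellis}. The matching argument is the
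standard one for non-amenable metric spaces, see \cite{DSS,Whyte,CGH}.
Compressing away Fourier coefficients is a technique of Cuntz, \cite{Cuntz},
used for crossed products in \cite{LS,JR,Ma} among others. The closest
relative of our isometries is the notion of paradoxical towers in \cite{GGKN},
where sets with disjoint translates are also chosen in the group and then
combined with minimality. There the number of towers must be bounded
independently of $F$. No such bound is needed here, because we are free to
choose the space.

\section{Notation and standard facts}\label{sec:notation}

Throughout, $G$ is a countable discrete group with neutral element $e$. An
action of $G$ on a compact Hausdorff space $X$ induces the action
$(t.f)(x)=f(t^{-1}.x)$ on $C(X)$. In the same way $G$ acts on
$\ell^\infty(G)$, so that $t.1_N=1_{tN}$. The reduced crossed product
$C(X)\rtimes_r G$ is the closed linear span of the elements $fu_t$, where
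$f\in C(X)$ and the unitaries $u_t$ satisfy $u_tfu_t^*=t.f$. The canonical
conditional expectation $E$ onto $C(X)$ is faithful, it vanishes on $fu_t$ for
$t\ne e$, and $E(u_tau_t^*)=t.E(a)$.

A simple \Cs{} $B\ne\C$ is \emph{purely infinite} if, for all non-zero
positive $a,b\in B$, the element $b$ is a limit of elements of the form
$z^*az$. For unital $B\neq\C$, simplicity and pure infiniteness both follow
if for every non-zero positive $a$ there is $z$ with $z^*az=1$, since then
$b=(zb^{1/2})^*a(zb^{1/2})$.

An action on a unital abelian \Cs{} $A$, or on its spectrum, is
\emph{amenable} if there are finitely supported maps $T_i\colon G\to A^+$,
$i\in\N$, such that
\begin{equation}\label{eq:amenable}
\sum_{s\in G}T_i(s)^2=1,\qquad
\lim_{i\to\infty}\Big\|\sum_{s\in G}\big(t.T_i(t^{-1}s)-T_i(s)\big)^2\Big\|=0
\quad\text{for all } t\in G,
\end{equation}
cf.\ \cite[Definition 4.3.1]{BO}. We use the following four known results.

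\begin{enumerate}
\item[(a)] (F\o lner, \cite{Fol}.) If $G$ is non-amenable, then there are a
finite set $L\subseteq G$ and $\varepsilon>0$ such that
$|LS|\ge(1+\varepsilon)|S|$ for all finite $S\subseteq G$.
\item[(b)] (Hall's marriage theorem, \cite{Hall}.) Let $(Z_j)_{j\in J}$ be a
family of finite sets with $|\bigcup_{j\in S}Z_j|\ge|S|$ for all finite
$S\subseteq J$. Then there is an injective map $\varphi$ on $J$ with
$\varphi(j)\in Z_j$ for all $j$.
\item[(c)] (See \cite{Oza} and \cite[Section 5.1]{BO}.) The group $G$ is
exact, that is, $C^*_r(G)$ is an exact \Cs{}, if and only if the action of $G$
on $\ell^\infty(G)$ is amenable.
\item[(d)] If $G$ acts amenably on a compact metrizable space $X$, then
$C(X)\rtimes_r G$ is nuclear, \cite[Theorem 4.3.4]{BO}, and belongs to the UCT
class, \cite{Tu}.
\end{enumerate}

\noindent
The last two are used in the same way in \cite{RS}. They play no part in the
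proof of freeness, simplicity or pure infiniteness.

\section{Pure infiniteness of crossed products by minimal actions}
\label{sec:pi}

Our criterion asks for one isometry for each finite set of group elements.

\begin{proposition}\label{prop:pi}
Let $G$ act minimally on an infinite, totally disconnected, compact Hausdorff
space $X$. Suppose that for each finite symmetric set
$F\subseteq G\setminus\{e\}$ there are a projection $p\in C(X)$ and an
isometry $v\in C(X)\rtimes_r G$ such that
$$pv=v\qquad\text{and}\qquad p\,(t.p)=0\quad\text{for all } t\in F.$$
Then $C(X)\rtimes_r G$ is simple and purely infinite.
\end{proposition}

\begin{proof}
Let $a$ be a non-zero positive element of the crossed product. We must find
$z$ with $z^*az=1$. As $E$ is faithful, we can rescale $a$ so that
$E(a)\ge 1_U$ for some non-empty clopen set $U$. By minimality and
compactness, finitely many translates $s^{-1}.U$, $s\in S$, cover $X$. Making
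this cover disjoint, we get pairwise orthogonal projections
$q_s\le s^{-1}.1_U$ in $C(X)$ with sum $1$. Put $y=\sum_{s\in S}u_sq_s$ and
$b=y^*ay$. Since $C(X)$ is abelian,
$$E(b)=\sum_{s,t\in S}q_s\,E(u_s^*au_t)\,q_t
=\sum_{s\in S}q_s\,\big(s^{-1}.E(a)\big)\ge\sum_{s\in S}q_s=1.$$

Choose a finite sum $b_0=\sum_t f_tu_t$ with $\|b-b_0\|<1/2$, and put
$c=b_0-E(b_0)$. Then $\|b-E(b)-c\|<1$, and $c=\sum_{t\in F}f_tu_t$ for some
finite symmetric set $F\subseteq G\setminus\{e\}$. Take $p$ and $v$ for this
$F$. We have $pcp=\sum_{t\in F}f_t\,p\,(t.p)\,u_t=0$, and so $v^*cv=0$. Hence
$$\|v^*bv-v^*E(b)v\|<1,\qquad\text{while}\qquad v^*E(b)v\ge v^*v=1.$$
The positive element $h=v^*bv$ is therefore invertible, and $z=yvh^{-1/2}$
satisfies $z^*az=1$.
\end{proof}

\section{Separated subsets of non-amenable groups}\label{sec:sep}

The next lemma is the only place in the construction where non-amenability is
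needed. Part (i) will also give freeness of the action.

\begin{lemma}\label{lm:sep}
Let $G$ be non-amenable, and let $F\subseteq G\setminus\{e\}$ be finite and
symmetric. There are a set $N\subseteq G$, a finite set $K\subseteq G$, and a
partition $(B_k)_{k\in K}$ of $G$ into possibly empty sets, such that
\begin{enumerate}
\item[(i)] $N\cap FN=\emptyset$ and $N\cup FN=G$,
\item[(ii)] the sets $kB_k$, $k\in K$, are pairwise disjoint and contained in
$N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be maximal subject to $N\cap FN=\emptyset$. As $F$ is symmetric and
$e\notin F$, any element outside $N\cup FN$ could be added to $N$. This proves
(i). Thus $G=DN$, where $D=F\cup\{e\}$.

Let $L$ and $\varepsilon$ be as in (a), choose $n$ with
$(1+\varepsilon)^n\ge|D|$, and put $K=DL^n$. Let $S\subseteq G$ be finite.
Each element of $L^nS$ can be written as $dg$ with $d\in D$ and $g\in N$, and
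then $g\in d^{-1}L^nS\subseteq KS$. It follows that
$$|D|\,|S|\le|L^nS|\le|D|\,|N\cap KS|.$$
So the finite sets $N\cap Kg$, $g\in G$, satisfy the hypothesis of (b), and
there is an injection $\varphi\colon G\to N$ with $\varphi(g)\in Kg$ for all
$g$. The sets $B_k=\{g\in G:\varphi(g)=kg\}$ partition $G$, and (ii) holds
because $kB_k=\varphi(B_k)$.
\end{proof}

\section{Cantor systems for exact, non-amenable groups}\label{sec:main}

It remains to place the countably many sets from Lemma~\ref{lm:sep} in one
separable algebra and to pass to a minimal quotient.

\begin{theorem}[R\o rdam and Sierakowski]\label{thm:main}
The following conditions on a countable discrete group $G$ are equivalent:
\begin{enumerate}
\item[(i)] There is a free, minimal, amenable action of $G$ on the Cantor set
$X$ for which $C(X)\rtimes_r G$ is a Kirchberg algebra in the UCT class.
\item[(ii)] $G$ is exact and non-amenable.
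\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). This direction is standard. The algebra $C^*_r(G)$ is
exact, being a subalgebra of the nuclear algebra $C(X)\rtimes_r G$. If $G$
were amenable, then $X$ would carry an invariant probability measure $\mu$,
and $a\mapsto\int E(a)\,d\mu$ would be a tracial state. A unital purely
infinite simple \Cs{} has no such state.

(ii) $\Rightarrow$ (i). By (c) there are finitely supported maps
$T_i\colon G\to\ell^\infty(G)^+$ satisfying \eqref{eq:amenable}. For each
finite symmetric $F\subseteq G\setminus\{e\}$, fix sets $N$ and
$(B_k)_{k\in K}$ as in Lemma~\ref{lm:sep}. Let $A\subseteq\ell^\infty(G)$ be
the unital \Cs{} generated by the indicator functions of all left translates
of these sets and of the level sets
$$\{g\in G: T_i(s)(g)>\lambda\},\qquad i\in\N,\ s\in G,\ \lambda\in\Q.$$
Then $A$ is $G$-invariant. It contains each $T_i(s)$, because a bounded
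function $f\ge0$ is the uniform limit of the finite sums
$\frac1m\sum_{j\ge1}1_{\{f>j/m\}}$. Since $A$ is generated by countably many
projections, $A=C(Y)$ for a totally disconnected, compact, metrizable
$G$-space $Y$. By Zorn's lemma, $Y$ contains a minimal non-empty closed
invariant subset $X$. Let $\pi\colon A\to C(X)$ be the restriction map, which
is unital and equivariant.

The action on $X$ is minimal by construction. It is amenable because the maps
$\pi\circ T_i$ satisfy \eqref{eq:amenable}. For a given $F$, consider the
projections $p=\pi(1_N)$ and $r_k=\pi(1_{B_k})$ in $C(X)$. Parts (i) and (ii)
of Lemma~\ref{lm:sep} give, respectively,
\begin{gather}
p\,(t.p)=0\quad(t\in F),\qquad p+\sum_{t\in F}t.p\ge1,\label{eq:p}\\
\sum_{k\in K}r_k=1,\qquad\sum_{k\in K}k.r_k\le p.\label{eq:r}
\end{gather}

Suppose that $t\ne e$ fixes a point $x\in X$, and take $F=\{t,t^{-1}\}$. Then
$(s.p)(x)=p(x)$ for $s\in F$. The first relation in \eqref{eq:p} gives
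$p(x)=0$, which contradicts the second. So the action is free, and as $G$ is
infinite, $X$ is infinite. The isolated points of $X$ form an open invariant
set, which is not all of the infinite compact space $X$. By minimality this
set is empty, whence $X$ is the Cantor set.

Now let $F$ be arbitrary, and put
$$v=\sum_{k\in K}u_kr_k=\sum_{k\in K}(k.r_k)\,u_k.$$
By \eqref{eq:r}, the projections $k.r_k$ are pairwise orthogonal and lie below
$p$. Hence $pv=v$ and
$v^*v=\sum_{k}u_k^*(k.r_k)u_k=\sum_k r_k=1$.
Proposition~\ref{prop:pi} shows that $C(X)\rtimes_r G$ is simple and purely
infinite. It is separable, and by (d) it is nuclear and in the UCT class.
\end{proof}

\begin{remark}
Exactness served only to provide the maps $T_i$. Omitting them, the proof
gives for every countable non-amenable group a free minimal Cantor action with
simple and purely infinite reduced crossed product. Moreover, the relations
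\eqref{eq:p} and \eqref{eq:r} are preserved by every unital equivariant
$^*$-homomorphism. Consequently, \emph{each} minimal, totally disconnected,
compact Hausdorff $G$-space that admits a continuous equivariant map to $Y$ is
free and has a simple and purely infinite reduced crossed product.
\end{remark}

\end{document}
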